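# The approximate Thomassé Conjecture: A sparse decomposition of digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomassé conjectured that every oriented graph of minimum out-degree $d$ contains a directed path of length $2d$. We prove an asymptotic form of this conjecture: there is a path of length $2d-O(d/\log d)$. For digraphs of girth $g$ we find a path of length $\Omega(d\min\{g,\log d\})$, which is the correct order whenever $g=O(\log d)$.

The proof uses a dichotomy loosely analogous to the sparse decomposition of graphs. Every digraph of large out-degree contains either a local part, which keeps almost all of the out-degree and has each arc on a short cycle, or a nowhere-dense part, which has no short cycles. We give a separate embedding technique for each.

**Mathematics Subject Classification:** 05C20 (primary), 05C35, 05C38 (secondary).

**Keywords:** oriented graph; directed path; minimum out-degree; girth; sparse decomposition.

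## 1 Introduction

### 1.1 Statement of the problem

We ask how long a directed path is forced by a lower bound on the out-degrees. If all out-degrees are at least $d$, a path can be extended greedily to length $d$, and the complete digraph on $d+1$ vertices has no longer path. That example relies on cycles of length two. Digraphs without such cycles are called *oriented graphs*. Among them, a regular tournament on $2d+1$ vertices is believed to be extremal.

**Conjecture 1.1** (Thomassé; see [17]). *Every oriented graph of minimum out-degree at least $d$ contains a directed path of length $2d$.*

The best bound we know of is $1.5d$, due to Cheng and Keevash [7]. Our main result gives the conjectured constant. It does not give the exact value $2d$.

**Theorem 1.2** (Main result). *There is $d_0$ such that for $d\ge d_0$ every oriented graph of minimum out-degree at least $d$ contains a directed path of length at least $2d-1200\,d/\ln d$.*

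The proof also applies to larger girth. Let $\ell(D)$ be the length of a longest directed path in $D$. Let $\ell_g(d)$ be the minimum of $\ell(D)$ over digraphs with minimum out-degree $\delta^+(D)\ge d$ and girth at least $g$. Let $\operatorname{cov}(D)$ be the largest number of vertices covered by vertex-disjoint directed cycles of $D$, and put
$$\kappa_g:=\inf\left\{\frac{\operatorname{cov}(D)}{\delta^+(D)}:\ \delta^+(D)\ge1,\ D\text{ has girth at least }g\right\}.$$

**Theorem 1.3.**

(a) *There is $c>0$ such that $\ell_g(d)\ge c\,d\min\{g,\ln d\}$ for all $g\ge3$ and $d\ge1$.*

(b) *For each $g\ge3$ we have $\lim_{d\to\infty}\ell_g(d)/d=\kappa_g$, and $\max\{2,g/18\}\le\kappa_g\le\lceil g/2\rceil$.*

In particular, $\ell_3(d)$ and $\ell_4(d)$ are both $(2+o(1))d$.

### 1.2 The sparse decomposition and digraphs

Hladký, Komlós, Piguet, Simonovits, Stein and Szemerédi [10] developed the sparse decomposition for embedding a tree into a graph that may be far larger than the tree. The technique originates in work of Ajtai, Komlós, Simonovits and Szemerédi. One separates the edges that lie in small dense spots from a nowhere-dense remainder. Methods for dense graphs handle the spots. In the remainder the tree is embedded in short pieces, looking ahead to avoid vertices whose neighbourhoods have been used up.

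We share the broad idea of treating two parts separately, but we cannot use the lemmas of [10]. A bound on the out-degrees says nothing about the in-degrees, so discarding a small proportion of the arcs may destroy our hypothesis. We therefore define the two parts through short cycles, and we keep a degree bound at every vertex.

### 1.3 Thomassé's Conjecture and the Caccetta–Häggkvist Conjecture

Caccetta and Häggkvist [6] conjectured that a digraph of minimum out-degree $d$ and girth $g$ has more than $(g-1)d$ vertices. Thomassé proposed that it even contains a path of length $(g-1)d$. Conjecture 1.1 is the case $g=3$.

The general statement was disproved by Bai and Manoussakis [2] for even $g\ge4$, and by Cheng and Keevash [7] for all $g\ge4$. Here is a version of the construction in [7]. Let $k=\lceil g/2\rceil$ and take $d+1$ vertices, called hubs. Give each hub $v$ its own sets $U_1,\dots,U_{k-1}$ of size $d$. Add all arcs from $v$ to $U_1$, from $U_i$ to $U_{i+1}$, and from $U_{k-1}$ to the other hubs. All out-degrees are $d$, and consecutive hubs on any path or cycle are $k$ arcs apart. Hence the girth is $2k$, and
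$$\ell(D)<k(d+2),\qquad \operatorname{cov}(D)\le k(d+1).\tag{1.1}$$
So Theorem 1.3(a) has the correct order for $g=O(\log d)$.

On the positive side, Cheng and Keevash proved a lower bound that tends to $2d$ as $g$ grows. For $d$-regular digraphs they obtained $\Omega(gd/\log d)$. To our knowledge, $\ell_g(d)/d$ was not known to exceed $2$ in the limit for any fixed $g$.

### 1.4 Related path containment problems

**Semidegree conditions.** Jackson [11] proved the conclusion of Conjecture 1.1 under the additional assumption that all in-degrees are at least $d$. The survey [16] discusses other orientations of paths and trees.

**Dense spots in undirected graphs.** Dichotomies between small dense subgraphs and expansion underlie Pokrovskiy's hyperstability theorem [14] and its counterpart for the Erdős–Gallai theorem [8]. They have also been used for path decompositions of regular graphs [13] and for long rainbow paths [5].

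### 1.5 Overview of the proof of our main result

Conjecture 1.1 is easy if the path may be replaced by a union of disjoint cycles (Lemma 2.3). We convert this into the following weighted statement. For any weights on the vertices, and from any starting vertex, there is a short path of small average weight (Lemma 2.4).

We give large weight to out-neighbourhoods that the path has already depleted. Then no out-neighbourhood receives much more than half of the new vertices, and the path grows to length almost $2d$.

This works only if the number of relevant out-neighbourhoods is $e^{o(d)}$, and some restriction of this kind is necessary. Take the complete $d$-ary tree of height $d+1$, directed away from the root. Join each leaf to all its ancestors except its parent. (Examples of this type go back at least to Mader [12].) This oriented graph has all out-degrees $d$, but every path from the root has length at most $d+1$.

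The decomposition lemma isolates this obstacle. If all arcs lie on short cycles, then few vertices have an out-neighbour on the path, and the weighting argument applies. Otherwise we find a subdigraph of very large girth that keeps a $\Theta(1/\log d)$ fraction of the out-degree. There we grow a path, together with many disjoint connections leading back to earlier parts of it. Following these connections one after another gives a path that is longer than the out-degree by a logarithmic factor.

## 2 Notation and preliminaries

### 2.1 General notation

Digraphs are finite, have at least one vertex, and have no loops or parallel arcs. Paths and cycles are directed, and their length is the number of arcs. The girth is the length of a shortest cycle. We write $N^+(v)$ for the out-neighbourhood of $v$, and $\deg^+(v,U):=|N^+(v)\cap U|$. For a function $y$ on the vertices, $y(U):=\sum_{v\in U}y(v)$.

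A digraph $F$ is *$\kappa$-coverable* if $\operatorname{cov}(F')\ge\kappa\,\delta^+(F')$ for every subdigraph $F'$ of $F$. Every digraph of girth at least $g$ is $\kappa_g$-coverable.

### 2.2 Covering by disjoint cycles

We use two known results. The first is duality for the assignment problem.

**Fact 2.1.** *For every digraph $D$ there are integer-valued functions $\pi$ and $y\ge0$ on $V(D)$ such that $y(V(D))=\operatorname{cov}(D)$ and*
$$y(w)\ge1+\pi(w)-\pi(u)\quad\text{for every arc }uw.\tag{2.1}$$

*Proof.* Form a bipartite graph on two copies of $V(D)$. It has an edge $u'w''$ of weight $1$ for each arc $uw$, and an edge $v'v''$ of weight $0$ for each vertex $v$. The maximum weight of a perfect matching is $\operatorname{cov}(D)$.

By Egerváry's theorem for perfect matchings [15, Chapter 17], there are integers $\pi(v),\sigma(v)$ with total sum $\operatorname{cov}(D)$ such that $\pi(u)+\sigma(w)$ is at least the weight of $u'w''$ for every edge $u'w''$. Take $y:=\pi+\sigma$. ∎

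The second is needed only for the bounds that grow with $g$.

**Theorem 2.2** (Bucić [4]). *Every digraph of minimum out-degree at least $18k$ contains $k$ vertex-disjoint cycles.*

**Lemma 2.3.** *For $g\ge3$ we have $\max\{2,g/18\}\le\kappa_g\le\lceil g/2\rceil$ and $\limsup_{d\to\infty}\ell_g(d)/d\le\kappa_g$.*

*Proof.* The upper bound on $\kappa_g$ follows from (1.1) as $d\to\infty$. Now let $D$ have girth at least $g$ and $\delta:=\delta^+(D)\ge1$. Take $\pi$ and $y$ from Fact 2.1.

Let $X$ be the set on which $\pi$ is smallest. Let $Y$ and $Z$ consist of the out-neighbours of vertices of $X$ that lie inside and outside $X$, respectively. By (2.1), $y\ge1$ on $Y$ and $y\ge2$ on $Z$. If $|Z|<\delta$, then $Y$ is nonempty and induces an oriented graph of minimum out-degree at least $\delta-|Z|$, so $|Y|>2(\delta-|Z|)$. In either case $\operatorname{cov}(D)\ge|Y|+2|Z|\ge2\delta$.

Let $D_t$ be the blow-up of $D$ in which each vertex is replaced by $t$ independent copies. It has girth at least $g$ and minimum out-degree $t\delta$. Lift $\pi$ and $y$ to $D_t$. Summing (2.1) along cycles and along a path gives
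$$\operatorname{cov}(D_t)\le t\operatorname{cov}(D),\qquad \ell(D_t)\le t\operatorname{cov}(D)+\max\pi-\min\pi.$$
Theorem 2.2 gives $\operatorname{cov}(D_t)\ge g\lfloor t\delta/18\rfloor$. Letting $t\to\infty$ yields $\operatorname{cov}(D)\ge g\delta/18$. The second inequality, with $t=\lceil d/\delta\rceil$, yields $\limsup\ell_g(d)/d\le\operatorname{cov}(D)/\delta$. ∎

### 2.3 Light paths

A large cycle cover implies that some cycle has small average weight. We need a path with this property that has a prescribed start and avoids a given set. The discounting in the proof is a standard device from mean payoff games [18].

**Lemma 2.4.** *Let $\kappa\ge1$, let $J\ge6\kappa$ be an integer, and put $M:=J^3$. Let $F$ be a $\kappa$-coverable digraph with $\delta^+(F)\ge\delta$, and let $y:V(F)\to[0,1]$ satisfy $y(V(F))\le\delta$. Suppose that $x_0\in U\subseteq V(F)$ and $|U|+M\le\delta/J$. Then $F$ contains a path $x_0x_1\dots x_M$ with $x_1,\dots,x_M\notin U$ and*
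$$\sum_{i=1}^M y(x_i)\le\Big(\frac1\kappa+\frac9J\Big)M.$$

*Proof.* Put $p:=|U|+M$ and $\beta:=1-J^{-2}$. For $f:V(F)\to[0,J^2]$, let $(\Gamma f)(u)$ be the $p$-th smallest of the numbers $y(w)+\beta f(w)$ with $w\in N^+(u)$, counted with multiplicity. The map $\Gamma$ preserves $[0,J^2]^{V(F)}$ and is a contraction in the maximum norm. Let $f$ be its fixed point, and put $\lambda:=J^{-2}\max f$.

By the choice of $p$, we can successively pick $x_i\in N^+(x_{i-1})$ outside $U\cup\{x_1,\dots,x_{i-1}\}$ with $y(x_i)+\beta f(x_i)\le f(x_{i-1})$. Then
$$\sum_{i=1}^My(x_i)\le f(x_0)-f(x_M)+J^{-2}\sum_{i=1}^Mf(x_i)\le\Big(\frac1J+\lambda\Big)M.$$
It remains to prove $\lambda\le1/\kappa+8/J$. We may assume that $\lambda>1/\kappa$.

Call an arc $uw$ *expensive* if $y(w)+\beta f(w)\ge f(u)$. At least $\delta-p$ expensive arcs leave each vertex. With $s:=\max f-f$, every expensive arc $uw$ satisfies
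$$y(w)\ge\lambda+\beta s(w)-s(u).\tag{2.2}$$

For $t\in\{0,2,\dots,2J-2\}$, let $X_t:=\{v:s(v)\le t\}$. This set is nonempty. Let $B_t$ be the set of vertices outside $X_t$ that receive an expensive arc from $X_t$. For $w\in B_t$, inequality (2.2) gives
$$y(w)\ge\lambda-\frac t{J^2}\ge\frac1{2\kappa}\qquad\text{and}\qquad\beta s(w)\le t+1.$$
Since $\beta(t+2)\ge t+1$, we get $t<s(w)\le t+2$. The $J$ sets $B_t$ are therefore disjoint, and together they have at most $2\kappa\delta$ vertices. Fix $t$ with $|B_t|\le2\kappa\delta/J$.

The expensive arcs inside $X_t$ form a digraph $F'$ with $\delta^+(F')\ge(1-3\kappa/J)\delta$. Summing (2.2) around a cycle $C$ of $F'$ gives $y(V(C))\ge(\lambda-2/J)|V(C)|$. As $F$ is $\kappa$-coverable,
$$\delta\ge y(V(F))\ge\Big(\lambda-\frac2J\Big)\,\kappa\Big(1-\frac{3\kappa}J\Big)\delta.$$
Since $3\kappa/J\le1/2$, it follows that $\lambda\le2/J+(1+6\kappa/J)/\kappa=1/\kappa+8/J$. ∎

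## 3 Decomposing sparse digraphs

We first prove the decomposition lemma, and then state what each of its two outcomes provides. The theorems follow in Section 3.2. Sections 3.3 and 3.4 contain the two embedding arguments.

### 3.1 The decomposition lemma

**Definition 3.1** (spot, local, nowhere-dense). Let $D$ be a digraph and $r\in\mathbb N$.

- The *$r$-spot* at $v$ is the set of vertices reachable from $v$ in $D$ by a path of length at most $r$.
- An arc is *short* if it lies on a cycle of $D$ of length at most $r$.
- A subdigraph is *$r$-local in $D$* if all its arcs are short.
- A subdigraph is *$r$-nowhere-dense* if its girth exceeds $r$.

In an $r$-local subdigraph, all in-neighbours of $v$ lie in the $r$-spot at $v$. If the out-degrees of $D$ are at most $d$, where $d\ge2$, then an $r$-spot has at most $d^{r+1}$ vertices.

**Lemma 3.2** (Decomposition lemma). *Let $a,b,r\in\mathbb N$, and let $\delta^+(D)\ge a+b$. Then $D$ contains an $r$-local subdigraph of minimum out-degree at least $a$, or an $r$-nowhere-dense subdigraph of minimum out-degree at least $b$.*

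*Proof.* Repeatedly remove a vertex that sends fewer than $a$ short arcs to the remaining vertices. Here shortness always refers to $D$. If some vertices are never removed, the short arcs among them form the first subdigraph.

Otherwise, order $V(D)$ by time of removal, and delete from $D$ every short arc that goes forward in this order. Each vertex loses fewer than $a$ outgoing arcs. Every remaining cycle contains a forward arc. That arc is not short, so the cycle has length greater than $r$. ∎

### 3.2 Long paths from the decomposition

**Lemma 3.3** (Local part). *Let $d$ be sufficiently large, let $1\le\kappa\le\ln d$, and put $r:=\lceil d^{0.95}\rceil$. Suppose that all out-degrees of $D$ are at most $d$, and that $H$ is $\kappa$-coverable and $r$-local in $D$. Then*
$$\ell(H)\ge\kappa\Big(\delta^+(H)-\frac d{\ln^2d}\Big).$$

**Lemma 3.4** (Nowhere-dense part). *Let $\delta\in\mathbb N$ be sufficiently large. Every digraph $F$ with $\delta^+(F)\ge\delta$ and girth at least $\delta^{0.95}$ satisfies $\ell(F)\ge(\delta\ln\delta)/200$.*

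The logarithmic gain in Lemma 3.4 allows us to assign almost all of the out-degree to the local part.

**Lemma 3.5.** *There is $d_0$ such that the following holds for $d\ge d_0$ and $1\le\kappa\le(\ln d)/600$. Every $\kappa$-coverable digraph $D$ with $\delta^+(D)\ge d$ satisfies*
$$\ell(D)\ge\kappa d\Big(1-\frac{300\kappa}{\ln d}\Big).$$

*Proof.* Delete arcs so that all out-degrees equal $d$. Put $b:=\lceil250\kappa d/\ln d\rceil$. For large $d$ we have $b\le d/2$ and $\ln b\ge0.8\ln d$. Apply Lemma 3.2 with $a:=d-b$ and $r:=\lceil d^{0.95}\rceil$.

If we obtain a nowhere-dense subdigraph, Lemma 3.4 gives a path of length at least $(b\ln b)/200\ge\kappa d$. If we obtain a local subdigraph, Lemma 3.3 gives a path of length at least
$$\kappa\Big(d-b-\frac d{\ln^2d}\Big)\ge\kappa d\Big(1-\frac{300\kappa}{\ln d}\Big).\qquad∎$$

*Proof of Theorem 1.2.* Oriented graphs are $2$-coverable by Lemma 2.3. Apply Lemma 3.5 with $\kappa=2$. ∎

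*Proof of Theorem 1.3.* For (a) and large $d$, apply Lemma 3.5 with $\kappa=\min\{\kappa_g,(\ln d)/600\}$. By Lemma 2.3 this gives
$$\ell_g(d)\ge\frac{\kappa d}2\ge d\min\Big\{\frac g{36},\frac{\ln d}{1200}\Big\}.$$
For bounded $d$, the greedy bound $\ell_g(d)\ge d$ suffices after decreasing $c$.

For (b), Lemma 3.5 with $\kappa=\kappa_g$ gives $\liminf\ell_g(d)/d\ge\kappa_g$. The remaining assertions are in Lemma 2.3. ∎

### 3.3 The role of the local part

In this section we prove Lemma 3.3. We use an exponential potential, as in the multiplicative weights method [1]. Locality ensures that only the vertices in spots around the path have to enter the potential.

**Setting up the parameters.** Put
$$J:=\lceil\ln^4d\rceil,\qquad M:=J^3,\qquad\mu:=J^{-4},\qquad n:=\lceil d^{0.97}\rceil,\qquad q:=nM.$$

**Claim 3.6.** *Let $F\subseteq H$ satisfy $\delta:=\delta^+(F)\ge d^{0.99}$, and let $x_0\in V(F)$. Then $F$ contains a path $x_0\dots x_q$ such that*
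$$\delta^+\big(F-\{x_0,\dots,x_{q-1}\}\big)\ge\delta-\Big(\frac1\kappa+\frac{13}J\Big)q.$$

*Proof.* We may delete arcs so that all out-degrees of $F$ equal $\delta$. We build the path in $n$ blocks of length $M$. Suppose that $x_0,\dots,x_{iM}$ have been chosen.

Let $A_i$ be the set of vertices of $F$ that lie in the $(r+M)$-spot of $D$ at one of $x_0,x_M,\dots,x_{iM}$. Put
$$h_i(v):=\deg_F^+\big(v,\{x_1,\dots,x_{iM}\}\big),\qquad\Phi_i:=\sum_{v\in A_i}e^{\mu h_i(v)}.$$
Each of these spots has at most $B:=d^{r+M+1}$ vertices, so $\Phi_0\le B$.

For $i<n$, define
$$y(w):=\frac1{\Phi_i}\sum_{v\in A_i:\ w\in N_F^+(v)}e^{\mu h_i(v)}.$$
Then $0\le y\le1$ and $y(V(F))=\delta$. Since $q+1\le\delta/J$, Lemma 2.4 applies with $U=\{x_0,\dots,x_{iM}\}$ and starting vertex $x_{iM}$. We take the resulting path as the next block.

For $0\le\Delta\le M$ we have $e^{\mu\Delta}\le1+(1+2/J)\mu\Delta$. Hence
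$$\sum_{v\in A_i}e^{\mu h_{i+1}(v)}\le\Phi_i\Big(1+\Big(1+\frac2J\Big)\mu\sum_{j=1}^My(x_{iM+j})\Big)\le\rho\,\Phi_i,$$
where $\rho:=\exp\big(\mu M(1/\kappa+12/J)\big)$.

Every vertex of a block is within distance $M$ of the start of that block. Since $F$ is $r$-local in $D$, all its in-neighbours in $F$ are within distance $r+M$ of that start. Thus $h_{i+1}(v)=0$ for $v\notin A_i$, and so
$$\Phi_{i+1}\le\rho\,\Phi_i+B.$$
It follows that $\Phi_n\le(n+1)B\rho^n$. Consequently, every vertex $v$ of $F$ satisfies
$$h_n(v)\le\Big(\frac1\kappa+\frac{12}J\Big)q+J^4\ln\big((n+1)B\big).$$
The last term is $O(J^4d^{0.95}\ln d)$, which is less than $q/J-1$ for large $d$. Deleting $x_0$ costs each vertex at most one further out-neighbour. ∎

**Completing the path.** Start with $F=H$ and any vertex. Apply Claim 3.6, delete $x_0,\dots,x_{q-1}$, and continue from $x_q$. Repeat this while the minimum out-degree is at least $d^{0.99}$.

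The paths obtained join up into a single path. If there are $j$ of them, then $jq(1/\kappa+13/J)\ge\delta^+(H)-d^{0.99}$. As $\delta^+(H)\le d$ and $\kappa\le\ln d$, we get
$$jq\ge\kappa\Big(\delta^+(H)-d^{0.99}-\frac{13\kappa d}J\Big)\ge\kappa\Big(\delta^+(H)-\frac d{\ln^2d}\Big).$$
This proves Lemma 3.3. ∎

### 3.4 The role of the nowhere-dense part

In this section we prove Lemma 3.4. As in [10, Section 3.6], we embed in short pieces and look ahead. Here the look-ahead must cover the whole remaining length of the path.

**Setting up the parameters.** Delete arcs so that all out-degrees of $F$ equal $\delta$. Put
$$L:=\Big\lceil\frac{\delta\ln\delta}{200}\Big\rceil,\quad m:=\lceil\delta^{0.9}\rceil,\quad\theta:=\lceil\delta^{0.85}\rceil,\quad N:=\Big\lfloor\frac\delta{4m}\Big\rfloor,\quad\zeta:=\delta^{0.05}.$$
Suppose for a contradiction that $F$ has no path of length $L$.

We grow a path $x_0x_1\dots$, called the *spine*, from an arbitrary vertex. It is divided into consecutive *windows* $W_1,W_2,\dots$ of $m$ vertices each, and $u_t$ denotes the last vertex of $W_t$. Each completed window is either *live* or *dead*. A dead window $W$ comes with a set $Z_W\supseteq W$ that the spine must avoid from then on.

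We also construct *connectors*, which are paths from some $u_t$ to an earlier window. Their interiors will be disjoint from one another and from the spine. The union of these interiors is denoted by $R$, and is initially empty.

For $0\le i\le L$, define
$$\Psi_i(v,R):=\sum_{j=0}^{L-i}\mathbb E\,\zeta^{\deg^+(X_j,R)},$$
where $X_0=v,X_1,X_2,\dots$ is the random walk that moves to a uniformly chosen out-neighbour at each step. If $x_i$ is the current end of the spine, we call $\Psi_i(x_i,R)$ the *risk*. Its initial value is $L+1$.

**The procedure.** Round $t$ has two stages.

1. Extend the spine until $W_t$ is complete, and declare $W_t$ live. Each new vertex must lie outside the spine, outside $R$, and outside $Z_W$ for every dead window $W$. Adding it must multiply the risk by at most $4$.

2. Examine the live windows $W\ne W_t$ one at a time. Start with $Z:=W$. As long as possible, add to $Z$ a new vertex that lies outside the spine and outside $R$ and has at least $\theta$ out-neighbours in $Z$. Then:
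   - If $\deg^+(u_t,Z)<\theta$, declare $W$ dead and put $Z_W:=Z$.
   - Otherwise choose a connector from $u_t$ to $W$ as in Claim 3.7 below, and add its interior to $R$.

We stop if $N$ windows are live at the end of a round.

**Claim 3.7.** *If $\deg^+(u_t,Z)\ge\theta$, then there is a path from $u_t$ to $W$, with interior in $Z\setminus W$, such that adding its interior to $R$ multiplies the risk by at most $\exp(\delta^{0.7})$.*

*Proof.* Order $Z$ by time of addition, with the vertices of $W$ first. For each vertex of $Z\setminus W$, fix $\theta$ out-neighbours that precede it in $Z$. For $u_t$, which is not in $Z$, fix any $\theta$ out-neighbours in $Z$.

Walk from $u_t$, choosing uniformly among the fixed out-neighbours at each step, until $W$ is reached. The walk descends in the order of $Z$. It is therefore a path, and has length less than $L$. Let $I$ be its interior.

The elements of a given $j$-element set $S$ can be visited in only one order. There are at most $\binom Lj$ choices for the times of these visits, and each prescribed visit has conditional probability at most $1/\theta$. Hence $\mathbb P(S\subseteq I)\le\binom Lj\theta^{-j}$. For every vertex $v$ we obtain
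$$\mathbb E\,\zeta^{\deg^+(v,I)}=\sum_{S\subseteq N^+(v)}(\zeta-1)^{|S|}\,\mathbb P(S\subseteq I)\le\sum_{j\ge0}\frac{(\delta L\zeta/\theta)^j}{(j!)^2}\le\exp\Big(2\sqrt{\delta L\zeta/\theta}\Big).$$
Since $\delta L\zeta/\theta\le\delta^{1.2}\ln\delta$, this is at most $\exp(\delta^{0.7})$.

The risk is a nonnegative linear combination of the numbers $\zeta^{\deg^+(v,R)}$. Its expectation therefore grows by at most this factor, and some outcome of the walk is as required. ∎

**Claim 3.8.** *In stage 1, the spine can always be extended.*

*Proof.* Let $x_i$ be the current end, so $i<L$. At most $L/m$ windows have been completed. Hence at most $(L/m)^2\le\delta^{0.25}$ connectors have been chosen. The risk bounds its own term with $j=0$, so
$$\zeta^{\deg^+(x_i,R)}\le\Psi_i(x_i,R)\le(L+1)\,4^L\exp(\delta^{0.95}).$$
Taking logarithms gives $\deg^+(x_i,R)\le\big(\tfrac{\ln4}{10}+o(1)\big)\delta<\delta/5$.

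We count the other out-neighbours of $x_i$ that are excluded.

- The live windows and the unfinished window contain at most $Nm\le\delta/4$ vertices in total.
- Let $W$ be a window that died in round $t'$. If $x_i=u_{t'}$, then $\deg^+(x_i,Z_W)<\theta$ by the rule of stage 2. Otherwise $x_i$ was added to the spine later, and was chosen outside $Z_W$, $R$ and the earlier spine. The maximality of $Z_W$ then gives the same inequality. So the sets $Z_W$, which include the dead windows, exclude at most $\theta L/m=o(\delta)$ out-neighbours.
- The average of $\Psi_{i+1}(w,R)$ over $w\in N^+(x_i)$ is at most $\Psi_i(x_i,R)$. So at most $\delta/4$ out-neighbours would multiply the risk by more than $4$.

Altogether, fewer than $\delta$ out-neighbours are excluded. ∎

**Following the connectors.** The spine cannot reach length $L$, so the procedure stops. Let $W_{t_1},\dots,W_{t_N}$ be the live windows at that moment, with $t_1<\dots<t_N$. Each $W_{t_a}$ survived every examination after round $t_a$. It therefore received a connector from $u_t$ for every $t$ with $t_a<t\le t_N$.

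For $1\le a\le N-2$, let $Q_a$ be the connector from $u_{t_{a+2}-1}$ to $W_{t_a}$. Let $z_a$ be its last vertex and $I_a$ its interior. Let $z_{N-1}$ be the first vertex of $W_{t_{N-1}}$. For $1\le a\le N-1$, let $S_a$ be the segment of the spine from $z_a$ to $u_{t_{a+1}-1}$.

The segments $S_a$ are pairwise disjoint, and $Q_a$ leads from the end of $S_{a+1}$ to the start of $S_a$. Thus
$$P:=S_{N-1}\,Q_{N-2}\,S_{N-2}\,Q_{N-3}\cdots Q_1\,S_1$$
is a path.

The connector $Q_a$ forms a cycle with the part of the spine between its ends. This cycle consists of $I_a$, $S_a$, $S_{a+1}$, and fewer than $m$ further vertices of $W_{t_{a+1}}$. By the girth assumption,
$$|I_a|+|V(S_a)|+|V(S_{a+1})|\ge\delta^{0.95}-m.$$
Summing over $a=1,\dots,N-2$ counts each vertex of $P$ at most twice. Therefore
$$|V(P)|\ge\tfrac12(N-2)(\delta^{0.95}-m)=\big(\tfrac18+o(1)\big)\delta^{1.05}>L.$$
So $P$ has length at least $L$, a contradiction. This proves Lemma 3.4. ∎

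### 3.5 Limits of the decomposition

Both outcomes of the decomposition lose lower-order terms, so the exact statement of Conjecture 1.1 needs further ideas. The error $O(d/\log d)$ and the restriction $g=O(\log d)$ come from Claim 3.8, where the factor $4^L$ is set against a power of $\zeta$.

For fixed $g\ge5$, Theorem 1.3(b) reduces the asymptotic path problem to determining $\kappa_g$. Bermond and Thomassen [3] conjectured that $18k$ in Theorem 2.2 can be replaced by $2k-1$. By the proof of Lemma 2.3, their conjecture would give $\ell_g(d)=(g/2+o(1))d$ for every even $g\ge4$. Directed analogues of other consequences of the sparse decomposition, for instance for out-trees, also remain to be explored; see [9] for the undirected tree embedding theorem.

## Bibliography

[1] S. Arora, E. Hazan and S. Kale, The multiplicative weights update method: a meta-algorithm and applications, *Theory Comput.* 8 (2012), 121–164.

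[2] Y. Bai and Y. Manoussakis, On the number of vertex-disjoint cycles in digraphs, *SIAM J. Discrete Math.* 33 (2019).

[3] J.-C. Bermond and C. Thomassen, Cycles in digraphs — a survey, *J. Graph Theory* 5 (1981), 1–43.

[4] M. Bucić, An improved bound for disjoint directed cycles, *Discrete Math.* 341 (2018), 2231–2236.

[5] M. Bucić, B. Frederickson, A. Müyesser, A. Pokrovskiy and L. Yepremyan, Towards Graham's rearrangement conjecture via rainbow paths, arXiv:2503.01825.

[6] L. Caccetta and R. Häggkvist, On minimal digraphs with given girth, *Congr. Numer.* 21 (1978), 181–187.

[7] Y. Cheng and P. Keevash, On the length of directed paths in digraphs, *SIAM J. Discrete Math.* 38 (2024).

[8] M. Christoph, A. Müyesser and Y. Wigderson, Robustness and hyperstability for the Erdős–Gallai theorem, arXiv:2607.02483.

[9] J. Hladký, J. Komlós, D. Piguet, M. Simonovits, M. Stein and E. Szemerédi, The approximate Loebl–Komlós–Sós Conjecture IV: Embedding techniques and the proof of the main result, *SIAM J. Discrete Math.* 31 (2017).

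[10] J. Hladký, J. Komlós, D. Piguet, M. Simonovits, M. Stein and E. Szemerédi, The approximate Loebl–Komlós–Sós Conjecture I: The sparse decomposition, *SIAM J. Discrete Math.* 31 (2017); arXiv:1408.3858.

[11] B. Jackson, Long paths and cycles in oriented graphs, *J. Graph Theory* 5 (1981), 145–157.

[12] W. Mader, Minimal $n$-fach zusammenhängende Digraphen, *J. Combin. Theory Ser. B* 38 (1985), 102–117.

[13] R. Montgomery, A. Müyesser, A. Pokrovskiy and B. Sudakov, Approximate path decompositions of regular graphs, arXiv:2406.02514.

[14] A. Pokrovskiy, Hyperstability in the Erdős–Sós conjecture, arXiv:2409.15191.

[15] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.

[16] M. Stein, Tree containment and degree conditions, in *Discrete Mathematics and Applications*, Springer, 2020.

[17] B. D. Sullivan, A summary of problems and results related to the Caccetta–Häggkvist conjecture, arXiv:math/0605646.

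[18] U. Zwick and M. Paterson, The complexity of mean payoff games on graphs, *Theoret. Comput. Sci.* 158 (1996), 343–359.
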